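\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the convexity of the K-energy along weak geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berman and Berndtsson that Mabuchi's
K-energy is convex and continuous along weak geodesics in the space of K\"ahler
potentials. The geodesic is approximated by smooth solutions of a Monge-Amp\`ere
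equation whose right hand side is chosen to bound the Ricci curvature from
above. A pointwise comparison of two determinants then gives convexity up to an
error controlled by the sup norm. The proof uses no Bergman kernels, no
positivity theorem for families and no truncation of the entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. The K\"ahler
metrics in the class $[\omega]$ are parametrized, up to additive constants, by
\[
\h:=\{u\in C^\infty(X):\ \omega_u:=\omega+dd^cu>0\},\qquad
dd^c:=\frac{i}{2\pi}\partial\bar\partial .
\]
Those of constant scalar curvature are the critical points of the
\emph{K-energy}, or \emph{Mabuchi functional}, $\M$ \cite{Mab86}. Mabuchi also
found a Riemannian metric on $\h$ along whose geodesics $\M$ is convex
\cite{Mab87}. Since two points of $\h$ need not be joined by a smooth geodesic
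\cite{LV}, the applications require convexity along weak geodesics.

\subsection{Statement of the main results}

For a function $U(x,\tau)$ of $x\in X$ and a complex variable $\tau$ we write
\[
u_\tau:=U(\cdot,\tau),\qquad \Omega_U:=\omega+dd^cU ,
\]
where forms on the factors are identified with their pull-backs to the product.
By Semmes \cite{Sem} and Donaldson \cite{Don}, when $U$ depends on $\tau$ only
through $t=\re\tau$, the geodesic equation for $u_t$ reads
\begin{equation}\label{eq:hcma}
\Omega_U\geq0,\qquad \Omega_U^{n+1}=0 .
\end{equation}
Given $u_0,u_1\in\h$, Chen \cite{Ch1} (see also B\l ocki \cite{Bl}) showed that
\eqref{eq:hcma} has a unique solution for $0\le t\le1$ with these boundary
values which is $C^1$ up to the boundary and for which $\Omega_U$ has bounded
coefficients. This is the \emph{weak geodesic} from $u_0$ to $u_1$. It lies in
the space $\h_{1,1}$ of $\omega$-plurisubharmonic functions $u$ such that
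$\omega_u$ has bounded coefficients. The functional $\M$ is defined on this space
by the formula of Chen \cite{Ch2} and Tian \cite{Ti}, recalled in
\eqref{eq:mab} below. We give a new proof of the following theorem, which was
conjectured in \cite{Ch2} and is the main result of \cite{BB}.

\begin{thm}[Berman-Berndtsson]\label{thm:main}
Let $u_t$ be the weak geodesic between two arbitrary points of $\h$. Then
$t\mapsto\M(u_t)$ is convex and continuous on $[0,1]$.
\end{thm}

The same argument gives the version with a complex parameter, also due to
\cite{BB}.

\begin{thm}\label{thm:subh}
Let $\Sigma$ be a domain in $\C$ and let $U$ be an $\omega$-plurisubharmonic
solution of \eqref{eq:hcma} on $X\times\Sigma$ such that $\Omega_U$ has locally
bounded coefficients. Then $\M(u_\tau)$ satisfies the sub-mean value inequality
on every closed disc in $\Sigma$. In particular $dd^c\M(u_\tau)\geq0$ in the
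sense of distributions.
\end{thm}

The proof in \cite{BB} (see also the recent exposition \cite{BB2}) rests on the
plurisubharmonic variation of Bergman kernels \cite{Be} and on Bergman kernel
asymptotics for weights with bounded Laplacian. A second proof, by Chen, Li and
P\u aun \cite{CLP}, replaces the kernels by solutions of fiberwise
Monge-Amp\`ere equations and uses P\u aun's positivity theorem \cite{Pa}.

The proof below needs neither positivity theorem. Apart from basic facts about
plurisubharmonic functions and Chen's theorem quoted above, its one input is the
solvability of the non-degenerate Dirichlet problem (Theorem
\ref{thm:dirichlet}). That is the result from which weak geodesics are
constructed in the first place. Section \ref{sub:comparison} describes what is
borrowed from earlier work.

\subsection{A sketch of the proof of Theorem \ref{thm:main}}

Let $W$ be smooth with $\Omega_W>0$, and let $\Psi$ be the logarithm of the
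fiberwise volume form $\omega_{w_\tau}^n$ in local coordinates. Up to a multiple
of $\int_X\Omega_W^{n+1}$, the form $dd^c\M(w_\tau)$ is the fiber integral of
$dd^c\Psi\wedge\Omega_W^n$. A short computation (Lemma \ref{lem:det}) shows that
for any form $\Theta\geq0$,
\[
\Ric\Omega_W\leq\Theta\quad\Longrightarrow\quad
dd^c\Psi\wedge\Omega_W^n\geq-\Theta\wedge\Omega_W^n .
\]
Fix $k\geq 0$ with $\Ric\omega\leq k\omega$. Chen's $\epsilon$-geodesics have
$\Ric\Omega_W=\Ric\omega$, so for them the error term is
$k\omega\wedge\Omega_W^n$, which has no reason to be small.

We therefore change the equation. First we mollify the weak geodesic $U$ to a
smooth function $V$ with $\Omega_V>0$. Then we solve
\[
\Omega_W^{n+1}=\epsilon\,e^{-kV}\,\omega^n\wedge dd^c(\re\tau)^2,
\qquad W=V\ \text{ on the boundary}.
\]
Now $\Ric\Omega_W\leq k\Omega_V$, and the error term is $k$ times
\[
\Omega_V\wedge\Omega_W^n=\Omega_W^{n+1}+dd^c\big((V-W)\,\Omega_W^n\big).
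\]
The first term is $O(\epsilon)$. The second changes $\M(w_\tau)$ only by
$O(\sup|V-W|)$, and this is small by the maximum principle. So $\M(w_\tau)$
satisfies the convexity inequality up to a small error.

It remains to pass to the limit. At interior points lower semicontinuity of $\M$
is enough. At the boundary $W$ equals the explicit mollification $V$, and there
$\M$ converges by dominated convergence.

\section{Weak geodesics and their smooth approximation}

\subsection{Preliminaries}

From now on $D$ denotes either a disc in $\C$ or an annulus, written as
\[
D=\{a<\re\tau<b\}/i\Z .
\]
We put $M:=X\times D$, so that $\overline M$ is compact, and
\[
\beta:=dd^c(\re\tau)^2,\qquad \omega_M:=\omega+\beta .
\]
The form $\beta$ is a positive constant multiple of $i\,d\tau\wedge d\bar\tau$,
and $\omega_M$ is a K\"ahler form on $\overline M$. We write $\|\cdot\|$ for the
sup norm on $\overline M$.

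By a \emph{weak solution} on $\overline M$ we mean a function
$U\in C^1(\overline M)$ that satisfies \eqref{eq:hcma} and
$\Omega_U\leq C\omega_M$ on $M$, for some constant $C$. When $D$ is an annulus
we also require that $U$ depend on $\tau$ only through $\re\tau$. A weak
solution satisfies $0\leq\omega_{u_\tau}\leq C\omega$ for almost every $\tau$ by
Fubini's theorem, and hence for every $\tau\in\overline D$ by continuity.

The weak geodesic of Theorem \ref{thm:main} is a weak solution for any
$0\leq a<b\leq1$. The function in Theorem \ref{thm:subh} has locally bounded
Laplacian and is therefore $C^1$. So it is a weak solution for any disc
$D\Subset\Sigma$.

\subsection{Mollification}

\begin{lem}\label{lem:moll}
Let $U$ be a weak solution on $\overline M$. There are functions
$V_j\in C^\infty(\overline M)$ and a constant $C'$ such that
\begin{enumerate}
\item $0<\Omega_{V_j}\leq C'\omega_M$ on $\overline M$ and $\|V_j-U\|\to0$;
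\item for every $\tau\in\overline D$, $\omega_{v_{j,\tau}}\to\omega_{u_\tau}$
almost everywhere on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D$ is an annulus we work on the covering strip, so that $D$ is convex in
both cases. All the functions constructed below then depend on $\tau$ only
through $\re\tau$.

Take a finite partition of unity $\chi_l$ on $X$, each $\chi_l$ having compact
support in a coordinate chart. Let $\rho$ and $\sigma$ be smooth probability
measures with compact support in $\C^n$ and $D$, respectively. For small
$\delta>0$ set, in the $l$-th chart,
\[
U_{l,\delta}(z,\tau):=\iint
U\big(z-\delta\xi,\ (1-\delta^3)\tau+\delta^3s\big)\,d\rho(\xi)\,d\sigma(s).
\]
For $z$ near the support of $\chi_l$ and $\tau\in\overline D$ this function is
smooth, and it converges to $U$ in $C^1$ as $\delta\to0$. Hence
$U_\delta:=\sum_l\chi_lU_{l,\delta}$ is smooth on $\overline M$ and tends
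uniformly to $U$. Leibniz' rule, applied to
$U_\delta-U=\sum_l\chi_l(U_{l,\delta}-U)$, gives
\begin{equation}\label{eq:leibniz}
\Omega_{U_\delta}=\sum_l\chi_l\,(\omega+dd^cU_{l,\delta})+o(1)
\qquad\text{uniformly on }\overline M .
\end{equation}

Up to an error $O(\delta)$, caused by translating $\omega$, the form
$\omega+dd^cU_{l,\delta}$ is an average of pull-backs of $\Omega_U$ under
holomorphic affine maps. So the forms $\Omega_{U_\delta}$ are uniformly bounded,
and $\Omega_{U_\delta}\geq-\eta\,\omega_M$ for numbers $\eta=\eta(\delta)\in(0,1)$
tending to $0$. The function
\[
V_\delta:=(1-\eta)U_\delta+\eta\,(\re\tau)^2
\]
satisfies
$\Omega_{V_\delta}=(1-\eta)\Omega_{U_\delta}+\eta\,\omega_M\geq\eta^2\omega_M$.
Taking a sequence $\delta_j\to0$ gives (1).

For (2), fix $\tau$ and let $\rho_\delta$ be the image of $\rho$ under
$\xi\mapsto\delta\xi$. Since $U$ is Lipschitz, the difference
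$U_{l,\delta}(\cdot,\tau)-u_\tau*\rho_\delta$ is the convolution of
$\rho_\delta$ with a function of size $O(\delta^3)$. Its second derivatives in
$z$ are therefore $O(\delta^3\cdot\delta^{-2})$. Moreover
$dd^c(u_\tau*\rho_\delta)=(dd^cu_\tau)*\rho_\delta$ converges to $dd^cu_\tau$ at
every Lebesgue point of the latter. Restricting \eqref{eq:leibniz} to
$X\times\{\tau\}$ gives (2).
\end{proof}

\subsection{The Dirichlet problem}

We use the following existence theorem, which goes back to Guan \cite{Gu} and
Chen \cite{Ch1}. As stated here it is a special case of
\cite[Theorem 1.1]{GL}; see also \cite{Bl,Bo}.

\begin{thm}\label{thm:dirichlet}
Let $\mu$ be a smooth, strictly positive volume form on $\overline M$. Suppose
that $V\in C^\infty(\overline M)$ satisfies $\Omega_V>0$ and
$\Omega_V^{n+1}\geq\mu$ on $\overline M$. Then there is a function
$W\in C^\infty(\overline M)$ such that
\[
\Omega_W>0,\qquad\Omega_W^{n+1}=\mu,\qquad W=V\ \text{ on }\partial M .
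\]
\end{thm}

The only estimate of $W$ that we need is the following.

\begin{lem}\label{lem:sandwich}
Suppose in Theorem \ref{thm:dirichlet} that $\Omega_V^{n+1}>\mu$ everywhere.
Then $\|W-U\|\leq\|V-U\|$ for any weak solution $U$.
\end{lem}

\begin{proof}
At an interior maximum of $V-W$ we would have $0<\Omega_V\leq\Omega_W$, hence
$\Omega_V^{n+1}\leq\mu$, which is excluded. Thus $V\leq W$.

Suppose that $W-U$ has an interior maximum at $p$. Take a small coordinate ball
in $M$ centered at $p$, with coordinates $y$, on which $\omega=dd^c\phi$. For
small $\eta>0$ the function $\phi+W-\eta|y|^2$ is plurisubharmonic, and its
difference with $\phi+U$ has a strict maximum at $p$. But
$(dd^c(\phi+U))^{n+1}=0$, so by the Bedford-Taylor comparison principle
\cite{BT} this difference attains its maximum on the boundary of the ball. This
contradiction shows that $W-U$ attains its maximum on $\partial M$. Altogether,
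\[
V-U\leq W-U\leq\max_{\partial M}\,(V-U).\qedhere
\]
\end{proof}

\section{Convexity of the Mabuchi functional along weak geodesics}

For $u\in\h_{1,1}$ and a smooth closed real $(1,1)$-form $\alpha$ on $X$, put
\[
\E(u):=\sum_{p=0}^n\int_Xu\,\omega_u^p\wedge\omega^{n-p},\qquad
\E^\alpha(u):=\sum_{p=0}^{n-1}\int_Xu\,\omega_u^p\wedge\omega^{n-1-p}\wedge\alpha .
\]
The Chen-Tian formula for the Mabuchi functional is
\begin{equation}\label{eq:mab}
\M(u)=\frac{\bar R}{n+1}\,\E(u)-\E^{\Ric\omega}(u)+\Ent(u),\qquad
\Ent(u):=\int_X\log\Big(\frac{\omega_u^n}{\omega^n}\Big)\,\omega_u^n .
\end{equation}
Here $\Ric\omega=-dd^c\log\det(\omega_{i\bar j})$, and $\bar R$ is the average
scalar curvature. We first record two standard continuity properties.

\begin{lem}\label{lem:lsc}
Let $u_j,u\in\h_{1,1}$ with $u_j\to u$ uniformly. Then
$\M(u)\leq\liminf\M(u_j)$. If moreover $\omega_{u_j}\leq C\omega$ and
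$\omega_{u_j}\to\omega_u$ almost everywhere, then $\M(u_j)\to\M(u)$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
\E(u_j)-\E(u)=\sum_{p=0}^n\int_X(u_j-u)\,\omega_{u_j}^p\wedge\omega_u^{n-p},
\]
and similarly for $\E^\alpha$. For $f\in C^\infty(X)$ it also gives
\[
\int_Xf\,(\omega_{u_j}^n-\omega_u^n)
=\sum_{p=0}^{n-1}\int_X(u_j-u)\,dd^cf\wedge\omega_{u_j}^p\wedge\omega_u^{n-1-p}.
\]
The masses of the mixed products are fixed by cohomology, so all these
differences are $O(\sup|u_j-u|)$. Next,
\[
\Ent(u)=\sup_{f\in C^\infty(X)}\Big(\int_Xf\,\omega_u^n-\int_Xe^{f-1}\omega^n\Big).
\]
Indeed, $x\log x\geq xs-e^{s-1}$ for $x\geq0$ and real $s$. The supremum is
approached by smoothing $f=1+\log(\omega_u^n/\omega^n+\eta)$ and letting
$\eta\to0$. Thus $\Ent$ is a supremum of continuous functionals, which proves
the first claim. The second follows by dominated convergence, since $x\log x$ is
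continuous on $[0,\infty)$.
\end{proof}

\subsection{An inequality between two determinants}

In the next lemma $z_0=\tau$ and subscripts denote derivatives. The indices
$a,b$ run from $0$ to $n$, and $i,j$ from $1$ to $n$.

\begin{lem}\label{lem:det}
Let $\Phi$ be a smooth strictly plurisubharmonic function on an open set in
$\C^{n+1}$, and put $G:=(\Phi_{a\bar b})$ and $H:=(\Phi_{i\bar j})$. Let
$\Theta\geq0$ be a $(1,1)$-form such that $dd^c\log\det G\geq-\Theta$. Then
\[
(dd^c\log\det H+\Theta)\wedge(dd^c\Phi)^n\geq0 .
\]
\end{lem}

\begin{proof}
Fix a point and apply the Gram-Schmidt process there to
$\partial_1,\dots,\partial_n,\partial_0$, in this order. This gives a linear
change of coordinates that preserves the span of $\partial_1,\dots,\partial_n$
and makes $G=I$ at the point. It multiplies $\det G$ and $\det H$ by positive
constants, so it affects neither the hypothesis nor the conclusion.

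If a Hermitian matrix function $A$ equals $I$ at the point, then
$(\log\det A)_{a\bar a}=\tr A_{a\bar a}-\tr(A_aA_a^*)$ there. Hence
\begin{align*}
\sum_a(\log\det H)_{a\bar a}&=\sum_{a,i}\Phi_{a\bar ai\bar i}
-\sum_{a,i,j}|\Phi_{ai\bar j}|^2,\\
\sum_i(\log\det G)_{i\bar i}&=\sum_{a,i}\Phi_{a\bar ai\bar i}
-\sum_{a,i,b}|\Phi_{ai\bar b}|^2 .
\end{align*}
The first line exceeds the second by $\sum_{a,i}|\Phi_{ai\bar0}|^2\geq0$.
Writing $\Theta=\frac i{2\pi}\sum\Theta_{a\bar b}\,dz_a\wedge d\bar z_b$, we get
\[
\sum_a(\log\det H)_{a\bar a}\geq\sum_i(\log\det G)_{i\bar i}
\geq-\sum_i\Theta_{i\bar i}\geq-\sum_a\Theta_{a\bar a}.
\]
This is the claim, since at the point
$\gamma\wedge(dd^c\Phi)^n=\frac1{n+1}\big(\sum_a\gamma_{a\bar a}\big)(dd^c\Phi)^{n+1}$
for any $(1,1)$-form $\gamma$.
\end{proof}

\subsection{The Mabuchi functional along the approximations}

Fix $k\geq0$ such that $\Ric\omega\leq k\omega$. For $\tau\in D$ let $\nu_\tau$
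be the harmonic measure of $D$ at $\tau$, which is a probability measure on
$\partial D$.

\begin{prop}\label{prop:smooth}
Let $\epsilon>0$ and let $V,W\in C^\infty(\overline M)$ satisfy $\Omega_V>0$,
$\Omega_W>0$ and
\begin{equation}\label{eq:W}
\Omega_W^{n+1}=\epsilon\,e^{-kV}\omega^n\wedge\beta,\qquad
W=V\ \text{ on }\partial M .
\end{equation}
Then for every $\tau\in D$,
\[
\M(w_\tau)\leq\int_{\partial D}\M(v_\zeta)\,d\nu_\tau(\zeta)
+C\big(\epsilon+\|V-W\|\big),
\]
where $C$ depends only on $(X,\omega)$, $k$, $D$ and an upper bound for $\|V\|$.
\end{prop}

\begin{proof}
Write $\Omega_W=dd^c\Phi$ in local product coordinates. Let $G$ and $H$ be as in
Lemma \ref{lem:det}, and put $\Psi:=\log\det H$. By \eqref{eq:W},
\[
dd^c\log\det G=-\Ric\omega-k\,dd^cV=(k\omega-\Ric\omega)-k\Omega_V\geq-k\Omega_V .
\]
The lemma therefore gives
\begin{equation}\label{eq:key}
(dd^c\Psi+k\Omega_V)\wedge\Omega_W^n\geq0 .
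\end{equation}

Let $\int_X$ denote integration along the fibers of $M\to D$, which commutes
with $dd^c$. Using $dd^cW=\Omega_W-\omega$ and summing telescopically, we find
\[
dd^c\E(w_\tau)=\int_X\Omega_W^{n+1},\qquad
dd^c\E^{\Ric\omega}(w_\tau)=\int_X\Ric\omega\wedge\Omega_W^n .
\]
The function $f:=\log(\omega_{w_\tau}^n/\omega^n)$ on $M$ satisfies
$dd^cf=dd^c\Psi+\Ric\omega$. In particular $dd^c\Psi$ is globally defined. Since
$\Ent(w_\tau)=\int_Xf\,\Omega_W^n$, formula \eqref{eq:mab} yields
\[
dd^c\M(w_\tau)=\int_Xdd^c\Psi\wedge\Omega_W^n+\frac{\bar R}{n+1}\int_X\Omega_W^{n+1}.
\]

Now consider the smooth function on $\overline D$ given by
\[
F(\tau):=\M(w_\tau)+k\int_X(v_\tau-w_\tau)\,\omega_{w_\tau}^n .
\]
Applying $dd^c$ to the second term gives
$k\int_X(\Omega_V-\Omega_W)\wedge\Omega_W^n$. Hence, by \eqref{eq:key} and
\eqref{eq:W},
\[
dd^cF=\int_X(dd^c\Psi+k\Omega_V)\wedge\Omega_W^n
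+\Big(\frac{\bar R}{n+1}-k\Big)\int_X\Omega_W^{n+1}\geq-C_1\epsilon\,\beta ,
\]
with $C_1:=|\frac{\bar R}{n+1}-k|\,e^{k\|V\|}\int_X\omega^n$. Thus
$F+C_1\epsilon(\re\tau)^2$ is subharmonic, and so
\[
F(\tau)\leq\int_{\partial D}F\,d\nu_\tau+C_1\epsilon\max_{\overline D}\,(\re\zeta)^2 .
\]
To conclude, note that $F(\zeta)=\M(v_\zeta)$ for $\zeta\in\partial D$, and that
$|F(\tau)-\M(w_\tau)|\leq k\|V-W\|\int_X\omega^n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:subh}}

Both are consequences of the following inequality.

\begin{thm}\label{thm:text}
If $U$ is a weak solution on $\overline M$, then for every $\tau\in D$
\[
\M(u_\tau)\leq\int_{\partial D}\M(u_\zeta)\,d\nu_\tau(\zeta).
\]
\end{thm}

\begin{proof}
Take $V_j$ as in Lemma \ref{lem:moll}, and choose $0<\epsilon_j<1/j$ so small
that
\[
\epsilon_je^{-kV_j}\omega^n\wedge\beta<\Omega_{V_j}^{n+1}\quad\text{on }\overline M .
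\]
Theorem \ref{thm:dirichlet} provides a solution $W_j$ of \eqref{eq:W} with
$V=V_j$ and $\epsilon=\epsilon_j$. By Lemma \ref{lem:sandwich},
$\|W_j-U\|\leq\|V_j-U\|\to0$. Lemma \ref{lem:lsc} and Proposition
\ref{prop:smooth} then give
\[
\M(u_\tau)\leq\liminf_j\M(w_{j,\tau})
\leq\liminf_j\int_{\partial D}\M(v_{j,\zeta})\,d\nu_\tau(\zeta).
\]
The numbers $\M(v_{j,\zeta})$ are uniformly bounded, because $\|V_j\|$ is
bounded and $0<\omega_{v_{j,\zeta}}\leq C'\omega$. By Lemma \ref{lem:moll}(2)
and Lemma \ref{lem:lsc} they converge to $\M(u_\zeta)$ for every $\zeta$. The
dominated convergence theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\leq a<t<b\leq1$ and apply Theorem \ref{thm:text} to the annulus
$\{a<\re\tau<b\}/i\Z$. The function $\re\tau$ is harmonic, so $\nu_t$ gives the
two boundary circles the masses $\frac{b-t}{b-a}$ and $\frac{t-a}{b-a}$. Hence
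\[
\M(u_t)\leq\frac{b-t}{b-a}\,\M(u_a)+\frac{t-a}{b-a}\,\M(u_b),
\]
that is, $\M(u_t)$ is convex on $[0,1]$. A finite convex function on a closed
interval is upper semicontinuous. By Lemma \ref{lem:lsc}, $\M(u_t)$ is also
lower semicontinuous, so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subh}]
The sub-mean value inequality is Theorem \ref{thm:text} at the center of a disc
$D\Subset\Sigma$. The function $\M(u_\tau)$ is locally bounded and lower
semicontinuous, hence locally integrable. Its convolutions with smooth
probability densities of small support inherit the sub-mean value inequality,
and are therefore subharmonic. They converge to $\M(u_\tau)$ in
$L^1_{\mathrm{loc}}$, so $dd^c\M(u_\tau)\geq0$.
\end{proof}

\subsection{Relation to previous arguments}\label{sub:comparison}

If $\Ric\omega\leq0$ we may take $k=0$. Then \eqref{eq:W} is the equation for
$\epsilon$-geodesics, and Proposition \ref{prop:smooth} is essentially Chen's
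argument for $c_1(X)\leq0$ \cite{Ch1,Ch2}. Lemma \ref{lem:det} is a pointwise
form of the classical second variation computation \cite{Mab87,Ch1}. It can also
be read as the Chern-Lu inequality \cite{Lu} for the projection to $D$, or as a
non-degenerate counterpart of the positivity along Monge-Amp\`ere foliations
found by Bedford and Burns \cite{BeBu}. We claim no novelty for it.

The closest earlier work for general $X$ is \cite[Section 5]{CLP}, continued by
Li \cite{Li}. There a \emph{truncated} Mabuchi functional is shown to be almost
convex along the usual $\epsilon$-geodesics. The truncation, together with
Chen's uniform Laplacian estimate, is what controls the term coming from
$\Ric\omega$. Chen, Li and P\u aun expressed the hope that this would lead to a
proof of Theorem \ref{thm:main}. Both papers name the convergence of the
fiberwise volume forms as the obstacle. In our argument such convergence is
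needed only on $\partial M$, where we prescribe the data. This way of combining
approximation at the end points with lower semicontinuity in between was used by
Berman, Darvas and Lu \cite{BDL} to extend Theorem \ref{thm:main} to finite
energy geodesics. Regularization of weak geodesics by convolution also appears
in \cite{CLP}.

Volume forms of the type $e^{-kU}\omega^n$ are taken from \cite{BB}, where they
serve as the lower cut-off in the truncation of the entropy. The step that is
new, to our knowledge, is to place such a form on the right hand side of the
Dirichlet problem. (A different change of the right hand side is made for
another purpose by Hisamoto \cite{Hi}.) It turns the Ricci term into an exact
one, up to $O(\epsilon)$. As a result the entropy need not be truncated, no
derivative of $W$ has to be estimated uniformly in $\epsilon$, and $\M$ is
differentiated only along smooth families.

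\end{document}
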